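\documentclass[letterpaper,11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Large Data Limit for a Phase Transition Model with the $p$-Laplacian on Point Clouds}
\author{Claude}
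\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cristoferi and Thorpe proved that a Ginzburg-Landau functional on point clouds, built from the graph $p$-Laplacian, $\Gamma$-converges to a weighted anisotropic perimeter.
We give a short, self-contained proof of this theorem and of the accompanying compactness property.
For the lower bound, a labelling is rearranged into a one-dimensional profile with respect to a smooth weight.
For the upper bound, profiles are placed along a level set of a smooth function and the energy is averaged over the level.
No optimal profiles, estimates of nonlocal deficits or polyhedral approximations are required, and the potential need not be Lipschitz continuous.
\end{abstract}

\section{Introduction}

Many methods for dividing a data set into two classes join nearby points by weighted edges and then minimise an energy on the resulting graph.
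In the approach of Bertozzi and Flenner~\cite{BF} the energy is of Ginzburg-Landau type: one term asks neighbours to carry similar labels, and another pushes each label towards $\pm1$.
To understand what such a method computes on a large data set, one looks for the limit of the minimisation problem as the number of points grows.

Cristoferi and Thorpe~\cite{CT} identified this limit, in the sense of $\Gamma$-convergence, for every exponent $p\geq1$, for anisotropic weights and for non-uniform densities.
Their proof adapts, and in several places invokes, the theory of nonlocal phase transitions of Alberti and Bellettini~\cite{AB1,AB2}.
Our purpose is to give a direct proof.
Apart from the usual description of the $TL^1$ topology, it relies only on textbook facts about measures and $BV$ functions.

Sections~\ref{sec:Fin} and~\ref{sec:Inf} describe the two models, Section~\ref{sec:Main} states the theorem, and Section~\ref{sec:Rel} discusses earlier work.
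The tools we quote are collected in Section~\ref{sec:Back}.
In Section~\ref{sec:Cont} we prove a rearrangement inequality and use it to reduce the cell problem to one dimension.
The theorem is proved in Section~\ref{sec:Graph}.

\subsection{Finite Data Model}\label{sec:Fin}

The data are points $X_n=\{x_i\}_{i=1}^n$ of a set $X\subset\bbR^d$, with empirical measure $\mu_n:=\frac1n\sum_{i}\delta_{x_i}$.
We are given a kernel $\eta:\bbR^d\to[0,\infty)$, a potential $V:\bbR\to[0,\infty)$ and length scales $\eps_n\to0^+$.
The exponent $p\geq1$ is fixed throughout and is omitted from the notation.

\begin{mydef}
For $u:X_n\to\bbR$ let
\[
\cG_n(u):=\frac{1}{\eps_n n^2}\sum_{i,j=1}^n W_{ij}|u(x_i)-u(x_j)|^p+\frac{1}{\eps_n n}\sum_{i=1}^n V(u(x_i)),
\qquad
W_{ij}:=\frac{1}{\eps_n^d}\,\eta\Big(\frac{x_i-x_j}{\eps_n}\Big).
\]
\end{mydef}

\subsection{Infinite Data Model}\label{sec:Inf}

In the limit the data are described by a density $\rho$ on $X$, and the cost of an interface is given by a cell problem.

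\begin{mydef}\label{def:cell}
Let $\nu\in\bbS^{d-1}$ and let $C$ be a $(d-1)$-dimensional cube in the hyperplane $\nu^\perp$.
Set $T_C:=C+\bbR\nu$ and let $Z_C$ be the lattice generated by the edges of $C$.
We denote by $\cU(C,\nu)$ the class of measurable, $Z_C$-periodic functions $U:\bbR^d\to[-1,1]$ with $U(y)\to\pm1$ as $y\cdot\nu\to\pm\infty$.
For $x\in X$ let
\[
\sigma(x,\nu):=\inf_{C}\ \inf_{U\in\cU(C,\nu)}\ \frac{1}{\cH^{d-1}(C)}\int_{T_C}\Big[\rho(x)\int_{\bbR^d}\eta(h)|U(z+h)-U(z)|^p\dd h+V(U(z))\Big]\dd z.
\]
\end{mydef}

This is the surface tension of~\cite{CT}.
The centre of $C$ is immaterial, by translation invariance.
We take the periods to be the edges of $C$, as in~\cite{AB2} and in the proofs of~\cite{CT}; the side length is left out of the wording of~\cite[Definition 1.2]{CT}.

\begin{mydef}
For $u\in BV(X;\{\pm1\})$ let
\[
\cG_\infty(u):=\int_{\partial^*\{u=1\}}\sigma(x,\nu_u(x))\,\rho(x)\dd\cH^{d-1}(x),
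\]
where $\partial^*\{u=1\}$ is the reduced boundary of $\{u=1\}$ in $X$ and $\nu_u$ is its exterior normal.
For all other $u\in L^1(X)$ let $\cG_\infty(u):=+\infty$.
\end{mydef}

\subsection{Main Results}\label{sec:Main}

The set $X$ is open, bounded and connected, with Lipschitz boundary, and $\mu$ is a probability measure on $X$.
We keep the labels that the hypotheses have in~\cite{CT}.
\begin{itemize}
\item[(A1)] $\mu$ has a continuous density $\rho:X\to[c_1,c_2]$, where $0<c_1\leq c_2<\infty$.
\item[(A2)] $\dist_\infty(\mu_n,\mu)/\eps_n\to0$, where $\dist_\infty$ is the $\infty$-Wasserstein distance.
\item[(B1)] $V$ is continuous.
\item[(B2)] $V\geq0$, and $V$ vanishes exactly at $\pm1$.
\item[(B3)] For some $\tau>0$ and $R_V>1$ we have $V(s)\geq\tau|s|$ whenever $|s|\geq R_V$.
\item[(C1)] $\eta\geq0$ is measurable, and is positive and continuous at the origin.
\item[(C3)] $\eta$ is supported in a ball $B(0,R_\eta)$.
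\item[(C4)] There are numbers $c_\delta,\alpha_\delta$, tending to $1$ as $\delta\to0^+$, such that $\eta(x)\geq c_\delta\,\eta(\alpha_\delta z)$ whenever $|x-z|\leq\delta$.
\end{itemize}
In~\cite{CT} it is also assumed that $V$ is Lipschitz on $[-1,1]$ (B4) and that $\eta$ is even (C2).
We use neither, so the following statement contains~\cite[Theorem 1.6]{CT}.

\begin{theorem}\label{thm:main}
Let $p\geq1$. Under the assumptions listed above:
\begin{itemize}
\item (compactness) any sequence $u_n\in L^1(\mu_n)$ with $\sup_n\cG_n(u_n)<\infty$ is relatively compact in $TL^1$, and $\cG_\infty$ is finite at each of its cluster points;
\item ($\Gamma$-convergence) $\cG_n$ $\Gamma$-converges to $\cG_\infty$ in $TL^1$.
\end{itemize}
\end{theorem}

Compactness follows from a standard mollification.
The $\Gamma$-convergence rests on two observations.
\begin{itemize}
\item[(i)] Let $v$ be close to $2\chi_E-1$, let $\varphi\geq0$ be a test function, and put $\xi=\int\varphi\dd D\chi_E$.
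With respect to the measure $\eps^{-1}\varphi\dd x$, the distribution functions of $v$ and of $v(\cdot+\eps h)$ differ by approximately the constant $h\cdot\xi$.
Hence their increasing rearrangements are approximately translates of each other.
It follows that the energy of $v$, weighted by $\varphi$, is at least the energy of a single one-dimensional profile, up to a small error.
This gives the liminf inequality and also solves the cell problem.
\item[(ii)] Let $w$ be smooth and let $\gamma$ be a profile.
If the energy of the labelling $\gamma((w(x_i)-t)/\eps_n)$ is integrated in $t$, the factor $1/\eps_n$ disappears and a bounded integrand remains.
Its limit is found by dominated convergence, even when $\gamma$ changes abruptly from one region of $X$ to the next.
This gives the limsup inequality directly on the graph.
\end{itemize}

\subsection{Related Works}\label{sec:Rel}

The $TL^1$ topology, and the use of transport maps to write graph energies as integrals, are due to Garc\'ia Trillos and Slep\v{c}ev~\cite{GTS}.
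The case $p=1$ of the theorem was treated by Thorpe and Theil~\cite{TT}.
The comparison of kernels in Lemma~\ref{lem:kernel} is the one used in~\cite{CT}.

The proof in~\cite{CT} first establishes the $\Gamma$-convergence of an intermediate continuum functional.
It imports from~\cite{AB2} a compactness theorem and the decay of nonlocal deficits, and it uses the existence of one-dimensional minimisers of the cell problem, stated as an adaptation of~\cite{AB1}.
The lower bound is obtained by blow-up and periodic extension.
The upper bound is obtained by gluing cell solutions along a polyhedral interface, regularising them, and transferring them to the graph, which is where (B4) enters.
None of these steps is needed here.
From the blow-up method of Fonseca and M\"uller~\cite{FM} we retain only the differentiation of the limiting energy measure.

The closest precedent for (i) is the work of Alberti~\cite{Al}, who used an increasing rearrangement to give a direct treatment of the optimal profile problem in several dimensions.
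Writing the energy of a monotone profile in terms of its inverse, as in~\eqref{eq:inverse} below, is an idea of Alberti and Bellettini~\cite{AB1}; see~\cite{CCELM} for its relation to optimal transport.
Lemma~\ref{lem:rearr} is a variant of the classical fact that rearrangement does not increase $L^p$ distances.
What we add is to rearrange with respect to a smooth weight, which localises the inequality without any boundary condition.
For $p=2$, the results of~\cite{AB2} have been extended to singular kernels by Caldwell~\cite{Ca} and to moving wells by Davoli and Tasso~\cite{DT}.
The lower bound in~\cite{DT} also proceeds through one-dimensional energies, by means of a calibration based on the theory of optimal profiles in~\cite{AB1}.

Selecting a good level by averaging is the familiar coarea argument for perimeters, used for discrete perimeters in~\cite{CGL,GTS}.
In (ii) we apply it to diffuse interfaces.
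The mollification in the proof of compactness follows~\cite{AB2}, and is included in full.

\section{Background}\label{sec:Back}

\subsection{Notation}

We write $a_+:=\max\{a,0\}$, and we set $\sgn a:=1$ for $a\geq0$ and $\sgn a:=-1$ for $a<0$.
The number $L:=p2^{p-1}$ is the Lipschitz constant of $a\mapsto|a|^p$ on $[-2,2]$.
The letter $M$ denotes constants that may change from line to line.

\subsection{Transportation theory}

We fix Borel maps $T_n:X\to X_n$ such that
\begin{equation}\label{eq:Tn}
(T_n)_\#\mu=\mu_n,\qquad \sup_X|T_n-\Id|=o(\eps_n).
\end{equation}
Such maps exist.
Indeed, (A2) provides positive numbers $r_n=o(\eps_n)$ and couplings $\pi_n$ of $\mu$ and $\mu_n$ concentrated on $\{|x-y|\leq r_n\}$.
Tile $\bbR^d$ by half-open cubes $Q$ of diameter $r_n$.
As $\mu$ has no atoms, each nonempty $Q\cap X$ splits into Borel pieces of measure $\pi_n((Q\cap X)\times\{y\})$, one for each $y\in X_n$ for which this number is positive.
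Sending each piece to its $y$ moves no point by more than $2r_n$.

By~\cite[Proposition 3.12]{GTS} and (A1), $u_n\to u$ in $TL^1$ if and only if $u_n\circ T_n\to u$ in $L^1(X)$.
The reader may take this as the definition.

Outside $X$ we set $\rho:=0$ and $T_n:=\Id$.
Given $u_n:X_n\to\bbR$, we always write $v_n$ for the function equal to $u_n\circ T_n$ in $X$ and to $-1$ elsewhere.
A change of variables gives $\cG_n(u_n)=\int_Xe_n\dd x$, where
\begin{equation}\label{eq:en}
e_n(x):=\frac{\rho(x)}{\eps_n}\Big[\int_{\bbR^d}k_n(x,h)\,\rho(x+\eps_nh)\,|v_n(x+\eps_nh)-v_n(x)|^p\dd h+V(v_n(x))\Big]
\end{equation}
and
\[
k_n(x,h):=\eta\Big(\frac{T_n(x+\eps_nh)-T_n(x)}{\eps_n}\Big).
\]

\begin{lemma}\label{lem:kernel}
The kernel $\eta$ is bounded.
There are functions $\eta_n^\pm\geq0$, supported in $B(0,R)$ with $R:=2R_\eta$ and converging to $\eta$ in $L^1(\bbR^d)$, such that for large $n$
\[
\eta_n^-(h)\leq k_n(x,h)\leq\eta_n^+(h)\qquad\text{for all }x,h\in\bbR^d.
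\]
\end{lemma}

\begin{proof}
For small $\delta$ we have $c_\delta,\alpha_\delta\in[\frac12,2]$.
By (C4), $\eta\leq2\eta(x)$ in a neighbourhood of $\alpha_\delta x$, for every $x$.
So $\eta$ is locally bounded, and hence bounded by (C3).

Now take $\delta:=4\sup|T_n-\Id|/\eps_n$, which tends to $0$.
We have $k_n(x,h)=\eta(a)$ for a point $a$ with $|a-h|\leq\delta/2$.
Applying (C4) to the pairs $(a,h)$ and $(h/\alpha_\delta,a/\alpha_\delta)$ yields
\[
\eta_n^-(h):=c_\delta\,\eta(\alpha_\delta h)\leq\eta(a)\leq c_\delta^{-1}\eta(h/\alpha_\delta)=:\eta_n^+(h).
\]
Both bounds converge to $\eta$ because dilations act continuously on $L^1$.
\end{proof}

\subsection{Sets of finite perimeter}

We use three standard facts.
In the last two, $E\subset X$ has finite perimeter in $X$ and exterior normal $\nu_E$.
\begin{itemize}
\item[(F1)] \emph{Compactness in $BV$}~\cite[Theorem 3.23]{AFP}.
Let $z_n\in C^1(X)$ be uniformly bounded, with $\limsup_n\int_A|\nabla z_n|\dd x\leq M$ for every open $A\Subset X$, where $M$ does not depend on $A$.
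Then a subsequence converges in $L^1(X)$ to a function in $BV(X)$.
\item[(F2)] \emph{The theorems of De Giorgi and Besicovitch}~\cite[Theorems 3.59 and 2.22]{AFP}.
The measure $|D\chi_E|$ is the restriction of $\cH^{d-1}$ to $\partial^*E$.
If $\Lambda$ is a finite positive measure on $X$, then for $\cH^{d-1}$-a.e.\ $x\in\partial^*E$ the limits
\[
\lim_{r\to0}\frac{D\chi_E(B(x,r))}{|D\chi_E|(B(x,r))}=-\nu_E(x),
\qquad
\lim_{r\to0}\frac{\Lambda(B(x,r))}{|D\chi_E|(B(x,r))}=:\Lambda'(x)
\]
exist, and $\int_{\partial^*E}\Lambda'\dd\cH^{d-1}\leq\Lambda(X)$.
\item[(F3)] \emph{Smooth approximation and Reshetnyak's continuity theorem.}
Since $\partial X$ is Lipschitz, there are $w_k\in C_c^\infty(\bbR^d)$ with $w_k\to\chi_E$ in $L^1(X)$ and $\int_X|\nabla w_k|\dd x\to|D\chi_E|(X)$; see~\cite[Theorem 3.9]{AFP} and~\cite[Theorem 3.22]{AF}.
If $f:X\times\bbR^d\to\bbR$ is continuous, positively $1$-homogeneous in the second variable and bounded on $X\times\bbS^{d-1}$, then by~\cite[Theorem 2.39]{AFP}
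\[
\int_Xf(x,\nabla w_k)\dd x\to\int_{\partial^*E}f(x,-\nu_E)\dd\cH^{d-1}.
\]
\end{itemize}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}

The second assertion of Theorem~\ref{thm:main} consists of two inequalities, for every $u\in L^1(X)$.
The \emph{liminf inequality} states that $\liminf_n\cG_n(u_n)\geq\cG_\infty(u)$ whenever $u_n\to u$ in $TL^1$.
The \emph{limsup inequality} states that $\limsup_n\cG_n(u_n)\leq\cG_\infty(u)$ for some sequence $u_n\to u$ in $TL^1$.

\section{Reduction of the Non-Local Energy to One Dimension}\label{sec:Cont}

\subsection{Preliminary results}

\begin{mydef}
A \emph{profile} is a nondecreasing function $\gamma:\bbR\to[-1,1]$ that equals $-1$ near $-\infty$ and $1$ near $+\infty$.
We set
\[
D_\gamma(r):=\int_\bbR|\gamma(y+r)-\gamma(y)|^p\dd y,\qquad P(\gamma):=\int_\bbR V(\gamma(y))\dd y,
\]
and, for $\lambda\geq0$ and $\xi\in\bbR^d$,
\[
I(\gamma;\lambda,\xi):=\lambda\int_{\bbR^d}\eta(h)D_\gamma(h\cdot\xi)\dd h+P(\gamma),
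\qquad
S(\lambda,\xi):=\inf_{\gamma\text{ profile}}I(\gamma;\lambda,\xi).
\]
\end{mydef}

\begin{lemma}\label{lem:S}
Let $\gamma$ be a profile.
\begin{itemize}
\item[(i)] $D_\gamma$ is even and $2L$-Lipschitz, and $D_\gamma(0)=0$.
\item[(ii)] $I(\gamma;\cdot,\cdot)$ and $S$ are Lipschitz on bounded sets, with constants independent of $\gamma$.
\item[(iii)] $S(\lambda,a\xi)=|a|S(\lambda,\xi)$ for all $a\in\bbR$.
\end{itemize}
\end{lemma}

\begin{proof}
By monotonicity, $\int_\bbR|\gamma(y+r)-\gamma(y+r')|\dd y=2|r-r'|$.
This gives the Lipschitz bound in (i), and the rest of (i) is clear.
Part (ii) follows from (i).
For $a>0$ we have $I(\gamma(\cdot/a);\lambda,a\xi)=aI(\gamma;\lambda,\xi)$.
Moreover $S$ is even in $\xi$ by (i), and $S(\lambda,0)=I(\sgn;\lambda,0)=0$.
This proves (iii).
\end{proof}

\subsection{A Rearrangement Inequality}

In the next lemma $m$ is a finite positive measure on $\bbR^d$, and $F_f(t):=m(\{f\leq t\})$ is the distribution function of a measurable function $f$.

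\begin{lemma}\label{lem:rearr}
Let $f:\bbR^d\to[-1,1]$ be measurable.
There is a profile $\gamma$ with $P(\gamma)=\int V(f)\dd m$ such that, for every measurable $g:\bbR^d\to[-1,1]$ and every $r\in\bbR$,
\[
\int|g-f|^p\dd m\ \geq\ D_\gamma(r)-L\int_{-1}^1|F_g(t)-F_f(t)+r|\dd t.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.}
Let $\bar m:=m(\bbR^d)$, and let $\gamma$ be the increasing rearrangement of $f$:
\[
\gamma(y):=\min\{t\in[-1,1]:F_f(t)\geq y\}\quad\text{for }y\leq\bar m,\qquad\gamma(y):=1\quad\text{for }y>\bar m.
\]
Then $\gamma=-1$ on $(-\infty,0]$, and for $t\in[-1,1)$
\begin{equation}\label{eq:quantile}
\gamma(y)\leq t\iff y\leq F_f(t).
\end{equation}
Thus $\gamma$ is a profile, and its distribution under Lebesgue measure on $(0,\bar m]$ is that of $f$ under $m$.
As $V(\pm1)=0$, we get $P(\gamma)=\int V(f)\dd m$.

\emph{Step 2.}
Define a measure $\kappa$ on $\{(s,t):-1<s\leq t<1\}$ as follows.
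For $p>1$ it has density $p(p-1)(t-s)^{p-2}$.
For $p=1$ it is the image of Lebesgue measure on $(-1,1)$ under $t\mapsto(t,t)$.
In either case both marginals of $\kappa$ have density at most $L$, and
\begin{equation}\label{eq:cake}
(b-a)_+^p=\kappa(\{(s,t):a\leq s,\ t<b\})\qquad\text{for }a,b\in[-1,1].
\end{equation}
By~\eqref{eq:quantile}, the set $\{y:\gamma(y)\leq s,\ t<\gamma(y+|r|)\}$ is the possibly empty interval $(F_f(t)-|r|,F_f(s)]$.
Hence~\eqref{eq:cake} and Fubini's theorem give
\begin{equation}\label{eq:inverse}
D_\gamma(r)=D_\gamma(|r|)=\int\big(|r|+F_f(s)-F_f(t)\big)_+\dd\kappa(s,t).
\end{equation}

\emph{Step 3.}
Put $\omega:=F_g-F_f+r$.
If $r\geq0$, then
\[
m(\{f\leq s,\ t<g\})\geq\big(F_f(s)-F_g(t)\big)_+\geq\big(|r|+F_f(s)-F_f(t)\big)_+-|\omega(t)|.
\]
If $r<0$, then
\[
m(\{g\leq s,\ t<f\})\geq\big(F_g(s)-F_f(t)\big)_+\geq\big(|r|+F_f(s)-F_f(t)\big)_+-|\omega(s)|.
\]
Integrate with respect to $\kappa$.
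By~\eqref{eq:cake} the left-hand sides give $\int(g-f)_+^p\dd m$ and $\int(f-g)_+^p\dd m$ respectively.
By~\eqref{eq:inverse} the right-hand sides give at least $D_\gamma(r)-L\int_{-1}^1|\omega|\dd t$.
\end{proof}

The profile in the lemma depends on neither $g$ nor $r$.
We can therefore apply the lemma to all translates of a function at once.

\begin{proposition}\label{prop:local}
Let $v_n:\bbR^d\to[-1,1]$ converge in $L^1_{\mathrm{loc}}$ to $u=2\chi_E-1$, where $E\subset\bbR^d$ is measurable.
Let $\eta_n\geq0$ be supported in $B(0,R)$ and converge to $\eta$ in $L^1$.
Let $\lambda\geq0$ and $0\leq\varphi\in C_c^\infty(\bbR^d)$, and put $\xi:=-\int_E\nabla\varphi\dd x$.
Then
\begin{equation}\label{eq:local}
\liminf_{n\to\infty}\frac1{\eps_n}\int_{\bbR^d}\varphi(x)\Big[\lambda\int_{\bbR^d}\eta_n(h)|v_n(x+\eps_nh)-v_n(x)|^p\dd h+V(v_n(x))\Big]\dd x\ \geq\ S(\lambda,\xi).
\end{equation}
\end{proposition}

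\begin{proof}
Let $\gamma_n$ be the profile given by Lemma~\ref{lem:rearr} for $\mathrm{d}m=\eps_n^{-1}\varphi\dd x$ and $f=v_n$.
For $|h|\leq R$ take $g=v_n(\cdot+\eps_nh)$ and $r=h\cdot\xi$.
For $t\in(-1,1)$, a change of variables and Taylor's formula give
\[
F_g(t)-F_f(t)=\int_{\{v_n\leq t\}}\frac{\varphi(x-\eps_nh)-\varphi(x)}{\eps_n}\dd x=-\int_{\{v_n\leq t\}}h\cdot\nabla\varphi\dd x+O(\eps_n),
\]
with an error depending only on $\varphi$ and $R$.
On the other hand $r=\int_{\{u\leq t\}}h\cdot\nabla\varphi\dd x$, because $\{u\leq t\}=\bbR^d\setminus E$ and $\nabla\varphi$ has integral zero.
Since $\int_{-1}^1|\chi_{\{v_n\leq t\}}-\chi_{\{u\leq t\}}|\dd t=|v_n-u|$, we obtain
\[
\int_{-1}^1|F_g(t)-F_f(t)+r|\dd t\leq R\int_{\bbR^d}|\nabla\varphi|\,|v_n-u|\dd x+M\eps_n=:\theta_n,
\]
where $\theta_n\to0$ and $\theta_n$ does not depend on $h$.
By Lemma~\ref{lem:rearr} and Lemma~\ref{lem:S}(i), the $n$-th term in~\eqref{eq:local} is at least
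\begin{align*}
&\lambda\int_{\bbR^d}\eta_n(h)\big(D_{\gamma_n}(h\cdot\xi)-L\theta_n\big)\dd h+P(\gamma_n)\\
&\qquad\qquad\geq I(\gamma_n;\lambda,\xi)-2\lambda LR|\xi|\,\|\eta_n-\eta\|_{L^1}-\lambda L\theta_n\|\eta_n\|_{L^1}.
\end{align*}
The first term on the right is at least $S(\lambda,\xi)$, and the other two tend to zero.
\end{proof}

\subsection{The Cell Problem}

\begin{corollary}\label{cor:cell}
For all $x\in X$ and $\nu\in\bbS^{d-1}$ we have $\sigma(x,\nu)=S(\rho(x),\nu)$.
\end{corollary}

\begin{proof}
Put $\lambda:=\rho(x)$.
Testing the cell problem with $U(y)=\gamma(y\cdot\nu)$ gives $\sigma(x,\nu)\leq I(\gamma;\lambda,\nu)$ for every profile $\gamma$.

Conversely, let $U\in\cU(C,\nu)$ and let $e(z)$ be the expression in square brackets in Definition~\ref{def:cell}.
It is $Z_C$-periodic, and we may assume that it is integrable on $T_C$.
The functions $v_n:=U(\cdot/\eps_n)$ converge boundedly and a.e.\ to $2\chi_E-1$, where $E:=\{y\cdot\nu>0\}$.
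Choose $0\leq\varphi\in C_c^\infty(\bbR^d)$ with $\int_{\nu^\perp}\varphi\dd\cH^{d-1}=1$, so that $-\int_E\nabla\varphi\dd y=\nu$.
With $\eta_n=\eta$, the $n$-th term in~\eqref{eq:local} is
\[
\frac1{\eps_n}\int_{\bbR^d}\varphi(y)\,e(y/\eps_n)\dd y=\int_{T_C}e(z)\Big[\eps_n^{d-1}\sum_{k\in Z_C}\varphi(\eps_nk+\eps_nz)\Big]\dd z.
\]
The Riemann sums in brackets are bounded uniformly in $n$ and $z$, and for each $z$ they tend to $1/\cH^{d-1}(C)$.
Dominated convergence and Proposition~\ref{prop:local} yield $\int_{T_C}e\dd z/\cH^{d-1}(C)\geq S(\lambda,\nu)$.
\end{proof}

\begin{remark}
For $p=1$ every profile has $D_\gamma(r)=2|r|$.
So $\gamma=\sgn$ is optimal, and the surface tension is explicit, as in~\cite{TT}: $\sigma(x,\nu)=2\rho(x)\int\eta(h)|h\cdot\nu|\dd h$.
\end{remark}

\section{Convergence of the Graphical Model}\label{sec:Graph}

By Corollary~\ref{cor:cell} and the evenness of $S$, if $u=2\chi_E-1\in BV(X;\{\pm1\})$ then
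\begin{equation}\label{eq:Ginf}
\cG_\infty(u)=\int_{\partial^*E}\Phi(x,-\nu_E(x))\dd\cH^{d-1}(x),\qquad\Phi(x,\xi):=\rho(x)S(\rho(x),\xi).
\end{equation}
By Lemma~\ref{lem:S} and (A1), $\Phi$ is continuous, $1$-homogeneous in $\xi$, and bounded on $X\times\bbS^{d-1}$.
In particular $\cG_\infty$ is finite on $BV(X;\{\pm1\})$.

\subsection{Compactness}\label{sec:Compact}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Compactness)]
Let $\sup_n\cG_n(u_n)<\infty$ and put $\bar v_n:=\sgn v_n$.

\emph{Step 1.}
By (B1-3), for each $\theta>0$ there is $M_\theta$ such that $|a-\sgn a|\leq\theta+M_\theta V(a)$ for all $a\in\bbR$.
Since $\int_XV(v_n)\dd x=O(\eps_n)$, it follows that $v_n-\bar v_n\to0$ in $L^1(X)$.

\emph{Step 2.}
If $\sgn a\neq\sgn b$, then $|a|\leq\frac12$ or $|a-b|\geq\frac12$.
As $V$ has a positive minimum on $[-\frac12,\frac12]$, we deduce that
\[
|\sgn b-\sgn a|\leq M\big(|b-a|^p+V(a)\big)\qquad\text{for all }a,b\in\bbR.
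\]
By (C1) and~\eqref{eq:Tn}, there is $r>0$ such that $k_n(x,h)\geq\eta(0)/2$ for $|h|<r$ and large $n$.
Hence~\eqref{eq:en} and (A1) give, for every open $A\Subset X$ and all $n$ large enough (depending on $A$),
\begin{equation}\label{eq:transl}
\int_A\int_{B(0,r)}|\bar v_n(x+\eps_nh)-\bar v_n(x)|\dd h\dd x\leq M\eps_n,
\end{equation}
with $M$ independent of $A$ and $n$.

\emph{Step 3.}
Take $0\leq J\in C_c^\infty(B(0,r))$ with integral $1$, and let $z_n(x):=\int J(h)\bar v_n(x+\eps_nh)\dd h$.
Then $z_n$ is smooth, $|z_n|\leq1$, and
\begin{align*}
z_n(x)-\bar v_n(x)&=\int J(h)\big(\bar v_n(x+\eps_nh)-\bar v_n(x)\big)\dd h,\\
\nabla z_n(x)&=-\frac1{\eps_n}\int\nabla J(h)\big(\bar v_n(x+\eps_nh)-\bar v_n(x)\big)\dd h.
\end{align*}
By~\eqref{eq:transl}, $z_n-\bar v_n\to0$ in $L^1_{\mathrm{loc}}(X)$, and hence in $L^1(X)$ since these functions are uniformly bounded.
Again by~\eqref{eq:transl}, (F1) applies to any subsequence of $z_n$.
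Thus any subsequence has a further one along which $z_n$, $\bar v_n$ and $v_n$ converge in $L^1(X)$ to the same $u\in BV(X)$.
As $|\bar v_n|=1$, we have $u\in BV(X;\{\pm1\})$, and so $\cG_\infty(u)<\infty$.
\end{proof}

\subsection{The Liminf Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Liminf)]
Let $u_n\to u$ in $TL^1$.
We may assume that the liminf of $\cG_n(u_n)$ is finite and, passing to a subsequence, that it is a limit.
By Section~\ref{sec:Compact}, $u=2\chi_E-1$ for a set $E\subset X$ of finite perimeter in $X$.
Truncating $u_n$ at $\pm1$ increases neither $\cG_n(u_n)$ nor $|v_n-u|$, so we may assume $|u_n|\leq1$.
Along a further subsequence the measures $e_n\dd x$ of~\eqref{eq:en} converge weakly$^*$ in $X$ to a measure $\Lambda$, and $\Lambda(X)\leq\liminf_n\cG_n(u_n)$.

Let $B\Subset X$ be an open ball, let $\lambda_B:=\inf_B\rho$, and let $\varphi\in C_c^\infty(B)$ satisfy $0\leq\varphi\leq1$.
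For large $n$ and $x\in\supp\varphi$, Lemma~\ref{lem:kernel} gives
\[
e_n(x)\geq\frac{\lambda_B}{\eps_n}\Big[\lambda_B\int_{\bbR^d}\eta_n^-(h)|v_n(x+\eps_nh)-v_n(x)|^p\dd h+V(v_n(x))\Big].
\]
Since $-\int_E\nabla\varphi\dd x=\int\varphi\dd D\chi_E$, Proposition~\ref{prop:local} shows that
\[
\Lambda(B)\geq\lim_{n\to\infty}\int_X\varphi\,e_n\dd x\geq\lambda_B\,S\Big(\lambda_B,\int\varphi\dd D\chi_E\Big).
\]
Letting $\varphi$ increase to $\chi_B$ and using the continuity of $S$, we get
\[
\Lambda(B)\geq\lambda_B\,S\big(\lambda_B,D\chi_E(B)\big).
\]
Now take $B=B(x,r)$ with $x\in\partial^*E$, divide by $|D\chi_E|(B)$, and let $r\to0$.
By (F2), the homogeneity of $S$, and the continuity of $S$ and $\rho$, we find $\Lambda'(x)\geq\Phi(x,-\nu_E(x))$ for $\cH^{d-1}$-a.e.\ $x\in\partial^*E$.
Integrating and using~\eqref{eq:Ginf}, we conclude that $\Lambda(X)\geq\cG_\infty(u)$.
\end{proof}

\subsection{The Limsup Inequality}

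\begin{proof}[Proof of Theorem~\ref{thm:main} (Limsup)]
We may assume that $u=2\chi_E-1\in BV(X;\{\pm1\})$, since otherwise any sequence converging to $u$ will do.
Fix $w\in C_c^\infty(\bbR^d)$.
Tile $\bbR^d$ by half-open cubes of side $\ell>0$, and assign a profile to each of the finitely many cubes that meet $X$.
For $x\in X$ let $\gamma_x$ be the profile of the cube containing $x$.
Consider the labellings
\[
u_n^t(x_i):=\gamma_{x_i}\Big(\frac{w(x_i)-t}{\eps_n}\Big),\qquad t\in\bbR.
\]

\emph{Step 1. The average energy.}
We claim that
\begin{equation}\label{eq:avg}
\limsup_{n\to\infty}\int_0^1\cG_n(u_n^t)\dd t\leq\int_X\rho(x)\,I(\gamma_x;\rho(x),\nabla w(x))\dd x.
\end{equation}
For $x,y\in X$ put
\[
\Delta_n(x,y):=\int_\bbR\Big|\gamma_y\Big(s+\frac{w(y)-w(x)}{\eps_n}\Big)-\gamma_x(s)\Big|^p\dd s.
\]
We integrate over all $t\in\bbR$ and substitute $s=(w(x_j)-t)/\eps_n$ in each term.
Then~\eqref{eq:Tn} and Lemma~\ref{lem:kernel} give, for large $n$,
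\begin{align*}
\int_\bbR\cG_n(u_n^t)\dd t&=\frac1{n^2}\sum_{i,j=1}^nW_{ij}\Delta_n(x_j,x_i)+\frac1n\sum_{j=1}^nP(\gamma_{x_j})\\
&\leq\int_X\rho(x)\Big[\int_{B(0,R)}\eta_n^+(h)\,\rho(x+\eps_nh)\,\Delta_n\big(T_n(x),T_n(x+\eps_nh)\big)\dd h+P(\gamma_{T_n(x)})\Big]\dd x,
\end{align*}
where the inner integrand is zero if $x+\eps_nh\notin X$.
By~\eqref{eq:Tn}, the quotients
\[
q_n(x,h):=\frac{w(T_n(x+\eps_nh))-w(T_n(x))}{\eps_n}
\]
are uniformly bounded for $|h|\leq R$ and converge to $h\cdot\nabla w(x)$.
The finitely many profiles all agree with $\sgn$ outside some interval $[-N,N]$.
So the factor $\Delta_n$ is at most $2^p(2N+|q_n|)$, and $P(\gamma_{T_n(x)})$ is bounded as well.
In particular, replacing $\eta_n^+$ by $\eta$ costs only $O(\|\eta_n^+-\eta\|_{L^1})$.

Almost every $x\in X$ is interior to its cube.
For such $x$, any $h$, and large $n$, the points $T_n(x)$ and $T_n(x+\eps_nh)$ lie in $X$ and in that cube.
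Then $P(\gamma_{T_n(x)})=P(\gamma_x)$, and the factor $\Delta_n$ equals $D_{\gamma_x}(q_n(x,h))$, which tends to $D_{\gamma_x}(h\cdot\nabla w(x))$ by Lemma~\ref{lem:S}(i).
Dominated convergence proves~\eqref{eq:avg}.

\emph{Step 2. The average distance to $u$.}
If $t\neq w(x)$, then $u_n^t(T_n(x))=\sgn(w(x)-t)$ for large $n$.
By dominated convergence,
\begin{equation}\label{eq:dist}
\lim_{n\to\infty}\int_0^1\|u_n^t\circ T_n-u\|_{L^1(X)}\dd t=\int_X\int_0^1|\sgn(w(x)-t)-u(x)|\dd t\dd x\leq2\|w-\chi_E\|_{L^1(X)}.
\end{equation}

\emph{Step 3. The choice of the profiles and of $w$.}
For $K>0$ let
\[
Y_n(K):=\inf\big\{\cG_n(z)+K\|z\circ T_n-u\|_{L^1(X)}\ :\ z:X_n\to\bbR\big\}.
\]
An infimum does not exceed an average, so~\eqref{eq:avg} and~\eqref{eq:dist} give
\begin{equation}\label{eq:Y}
\limsup_{n\to\infty}Y_n(K)\leq\int_X\rho(x)\,I(\gamma_x;\rho(x),\nabla w(x))\dd x+2K\|w-\chi_E\|_{L^1(X)}.
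\end{equation}
The left-hand side does not depend on $w$, $\ell$ or the profiles.
For each cube $Q$ meeting $X$, pick $x_Q\in Q\cap X$ and assign to $Q$ a profile that attains $S(\rho(x_Q),\nabla w(x_Q))$ to within $\ell$.
By Lemma~\ref{lem:S}(ii), for $x\in Q\cap X$,
\[
I(\gamma_x;\rho(x),\nabla w(x))\leq S(\rho(x),\nabla w(x))+\ell+M\big(|\rho(x)-\rho(x_Q)|+|\nabla w(x)-\nabla w(x_Q)|\big),
\]
with $M$ independent of $\ell$ and $Q$.
As $\ell\to0$ the error stays bounded and tends to $0$ at every $x\in X$.
Hence the integral in~\eqref{eq:Y} may be replaced by $\int_X\Phi(x,\nabla w)\dd x$.
Taking $w=w_k$ from (F3), letting $k\to\infty$ and using~\eqref{eq:Ginf}, we obtain
\[
\limsup_{n\to\infty}Y_n(K)\leq\cG_\infty(u)\qquad\text{for every }K>0.
\]

\emph{Step 4. Conclusion.}
If $K_n\to\infty$ slowly enough, then $\limsup_nY_n(K_n)\leq\cG_\infty(u)$.
Let $u_n$ attain the infimum $Y_n(K_n)$ to within $1/n$.
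Then $\limsup_n\cG_n(u_n)\leq\cG_\infty(u)$ and $\|u_n\circ T_n-u\|_{L^1(X)}=O(1/K_n)$, so $u_n\to u$ in $TL^1$.
\end{proof}

\end{document}
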